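\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\L}{\mathbb{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\tB}{\widetilde{\mathcal{B}}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fdem}{\hspace*{\fill}$\Box$\par\medskip}

\begin{document}

\begin{center}{\large\bf THE NAGAEV-GUIVARC'H METHOD\\ VIA A RANK-ONE SUBTRACTION}\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract.} {\small\it Herv\'e and P\`ene obtained local, Berry-Esseen and Edgeworth theorems for unbounded functionals of strongly ergodic Markov chains. Their central result, the $\cC^m$ regularity of the eigen-elements of the Fourier kernels $Q(t)$, rests on the Keller-Liverani theorem and on an induction over the derivatives of the resolvent. We prove it, under the same hypotheses, without either. If $\Pi$ is the stationary projection, the powers of $Q(t)-\Pi$ decay geometrically together with their derivatives, and the eigen-elements are explicit in terms of these powers. The limit theorems are then derived in full.}

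\medskip
\noindent{\bf R\'esum\'e.} {\small\it Nous red\'emontrons le th\'eor\`eme de r\'egularit\'e et les th\'eor\`emes limites d'Herv\'e et P\`ene \`a partir de la d\'ecroissance des puissances de $Q(t)-\Pi$, sans faire appel au th\'eor\`eme de Keller-Liverani.}

\begin{center}{\bf CONTENTS}\end{center}
\noindent 1. Introduction, setting and notations\\
2. The rank-one subtraction (Conditions ($\widetilde K$), (K))\\
3. A multidimensional local limit theorem (Conditions (CLT), (S))\\
4. A one-dimensional uniform Berry-Esseen theorem\\
5. Regularity of the eigen-elements of the Fourier kernels (Hypothesis $\cC(m)$)\\
6. A one-dimensional first-order Edgeworth expansion\\
7. A multidimensional Berry-Esseen theorem\\
8. Application to the strongly ergodic Markov chains on $\L^2(\pi)$

\section{Introduction, setting and notations}

Consider the partial sums $S_n$ of a centered functional $\xi$ of a Markov chain. The method of Nagaev \cite{nag}, developed by Guivarc'h and Hardy \cite{gh} among others, compares the characteristic function of $S_n$ with $\lambda(t)^n$, where $\lambda(t)$ is the dominating eigenvalue of a Fourier kernel $Q(t)$. For unbounded $\xi$, the map $t\mapsto Q(t)$ is usually continuous or differentiable only from one space into a larger one. Following \cite{hh,h1,h2}, Herv\'e and P\`ene \cite{hp} showed that this is enough. Their main result is:
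\begin{itemize}
\item the $\cC^m$ regularity of the resolvent and of the eigen-elements of $Q(t)$ (their Proposition 7.1 and Corollary 7.2; Theorem 5.1 below).
\end{itemize}
They also give four general limit theorems:
\begin{itemize}
\item a local limit theorem (their Theorem 5.1; Theorem 3.1 below),
\item a Berry-Esseen theorem, taken from \cite{h2} (their Theorem 6.1; Theorem 4.1 below),
\item an Edgeworth expansion (their Theorem 8.1; Theorem 6.1 below),
\item a Berry-Esseen theorem in the Prohorov metric (their Theorem 9.1; Theorem 7.1 below).
\end{itemize}
We prove these five statements, as well as the perturbation theorem behind them.

In \cite{hp}, the resolvent of $Q(t)$ is bounded by means of the Keller-Liverani theorem \cite{kl}, and then differentiated by induction along a chain of spaces. Gou\"ezel and Liverani \cite{gl} and Gou\"ezel \cite{gou} obtain Taylor expansions at $t=0$, also from resolvent estimates of Keller-Liverani type. Sedro \cite{sed} differentiates a normalized eigenfunction, viewed as a fixed point. Tanaka \cite{tan} expands eigen-elements whose existence is assumed.

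We work instead with the powers of
\[ A(t)=Q(t)-\Pi, \]
where $\Pi$ is the \emph{unperturbed} projection. There are three steps.

\noindent(A) A telescoping sum shows that $A(t)^n$ decays geometrically (Lemma 2.2).\\
(B) Since $\Pi$ has rank one, the resolvent of $Q(t)$ is given by a formula, and $\lambda(t)$ is the zero of a scalar power series (Section 2).\\
(C) By the product rule, the derivatives of $A(t)^n$ also decay geometrically (Lemma 5.2).

\noindent No perturbation theorem is quoted, and no operator inverse is differentiated.

Step (B) is the classical Sherman-Morrison formula. For positive kernels it is commonly used after subtracting a rank-one minorant; see \cite{num,km}, and \cite{cko} for a recent account. The operator $A(0)$ appears in \cite{tan}. The closest precedent we know for (A) is the uniform contraction lemma for Markov perturbations in Galatolo's notes \cite{gal}. As in that lemma and in \cite{kl}, a first block of iterates makes the weak norm small, and a second one transfers this to the strong norm. There, however, the perturbed operators preserve the functions of mean zero and the eigenvalue stays equal to $1$. The point of Lemma 2.2 is that subtracting $\Pi$ removes this restriction. The use of a chain of spaces comes from \cite{hh,gl,hp}, and the Fourier arguments are adapted from the independent case \cite{bre,fel,yur}.

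\noindent{\bf Probabilistic setting.} The chain $(X_n)_{n\ge0}$ has state space $E$, transition probability $Q$, stationary distribution $\pi$ and initial distribution $\mu$. The function $\xi:E\to\R^d$ is $\pi$-integrable with $\pi(\xi)=0$. We put
\[ S_n=\sum_{k=1}^n\xi(X_k),\qquad Q(t)f=Q\big(e^{i\langle t,\xi\rangle}f\big)\quad(t\in\R^d). \]
By the Markov property,
\[ \E_\mu\big[h(X_0)\,e^{i\langle t,S_n\rangle}f(X_n)\big]=(h\mu)\big(Q(t)^nf\big). \tag{CF} \]

\noindent{\bf Functional setting.} Our spaces are complex Banach spaces of $\pi$-integrable functions, or of classes of such functions. They contain $1_E$ and map continuously into $\L^1(\pi)$. We write $X\hookrightarrow Y$ when the natural map from $X$ to $Y$ is continuous. The norm of $\cL(X,Y)$ is $\|\cdot\|_{X,Y}$, abbreviated to $\|\cdot\|_X$ if $Y=X$, and $\cC^j(\cV,X,Y)$ stands for $\cC^j(\cV,\cL(X,Y))$. For a signed measure $\nu$, the notation $\nu\in X'$ means that integration against $\nu$ and $|\nu|$ is continuous on $X$.\footnote{Signed measures occur only in Theorem 3.1. By the closed graph theorem, this continuity is automatic once the integrals are defined, if $X$ consists of $\pi$-classes or has continuous point evaluations. This covers all the examples of \cite{hp}.} The positive constants $C,c$ may change from line to line, but never depend on $n,t,z$.

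\noindent{\bf Strong ergodicity assumption.} Let $\Pi f=\pi(f)1_E$. The chain is strongly ergodic on $\cB$ if

\noindent(K1) $\quad Q\in\cL(\cB)$, and $\|Q^n-\Pi\|_\cB\le C\kappa_0^n$ for some $\kappa_0\in(0,1)$.

\noindent{\bf Plan of the present paper.} The proof of the main result consists of Sections 2 and 5. Sections 3, 4, 6 and 7 contain the limit theorems. Beyond textbook facts, they use only the smoothing inequalities of Esseen and Yurinskii. Section 8 is an illustration, which recovers the corollaries of \cite{hp} for chains with a spectral gap on $\L^2(\pi)$. The verification of the hypotheses for $v$-geometrically ergodic chains and iterative Lipschitz models \cite[Sections 10-12]{hp} applies unchanged, and is not redone here.

\section{The rank-one subtraction}

\noindent{\it Condition ($\widetilde K$): (K1) holds on $\cB$, we have $\cB\hookrightarrow\tB\hookrightarrow\L^1(\pi)$, and for $t$ in a neighbourhood of $0$ the operator $Q(t)$ is bounded on $\cB$ and on $\tB$, with:

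\noindent{\rm(K2)} $\ t\mapsto Q(t)\in\cL(\cB,\tB)$ is continuous;

\noindent{\rm(K3)} $\ \|Q(t)^nf\|_\cB\le C\kappa_1^n\|f\|_\cB+C\|f\|_{\tB}$ for some $\kappa_1\in(0,1)$ and all $n\ge1$, $f\in\cB$.

\noindent Condition (K) is the case $\tB=\L^1(\pi)$.}

Let $\cD_\kappa=\{z\in\C:|z|\ge\kappa,\ |z-1|\ge(1-\kappa)/2\}$. The following is the case of the Keller-Liverani theorem on which \cite{hp} is built.

\noindent{\bf Theorem 2.1.} {\it Assume ($\widetilde K$), and let $\max(\kappa_0,\kappa_1)<\kappa<1$. There is a ball $\cV$ centered at $0$ with the following properties.

\noindent(i) $R_z(t)=(z-Q(t))^{-1}$ exists and is bounded in $\cL(\cB)$, uniformly on $\cD_\kappa\times\cV$.

\noindent(ii) For $t\in\cV$, $Q(t)$ has a simple eigenvalue $\lambda(t)$, with rank-one eigenprojection $\Pi(t)$, and
\[ Q(t)^n=\lambda(t)^n\Pi(t)+N_n(t),\qquad\|\Pi(t)\|_\cB\le C,\qquad\|N_n(t)\|_\cB\le C\kappa^n. \]
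(iii) $\lambda\in\cC^0(\cV,\C)$ and $\Pi(\cdot)\in\cC^0(\cV,\cB,\tB)$, with $\lambda(0)=1$ and $\Pi(0)=\Pi$.}

\noindent{\bf Lemma 2.2.} {\it Assume ($\widetilde K$), and let $\max(\kappa_0,\kappa_1)<\rho<1$. On some ball centered at $0$, each map $t\mapsto A(t)^n\in\cL(\cB,\tB)$ is continuous, and $\|A(t)^n\|_\cB\le C\rho^n$.}

\noindent{\it Proof.} By (K3), the $Q(t)^n$ are uniformly bounded on $\cB$, and so are the $A(t)$. We use twice the identity
\[ U^n-W^n=\sum_{j=0}^{n-1}U^{n-1-j}(U-W)W^j. \tag{1} \]
Take first $U=A(s)$, $W=A(t)$, and let $t\to s$. The right factors stay bounded on $\cB$, the middle one tends to $0$ in $\cL(\cB,\tB)$, and the left ones are fixed operators on $\tB$. This proves the continuity.

Take next $U=Q(t)$, $W=A(t)$, so that $U-W=\Pi$. Since $\|\Pi f\|_\cB\le C\|f\|_{\tB}$, (K3) gives
\[ \|A(t)^nf\|_\cB\le C\kappa_1^n\|f\|_\cB+C\sum_{j=0}^{n-1}\|A(t)^jf\|_{\tB}. \]
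Apply this to $A(t)^kf$, and put $u_n=\lim_{\delta\to0}\sup_{|t|<\delta}\|A(t)^n\|_\cB$. As $t\to0$, the norm $\|A(t)^j\|_{\cB,\tB}$ tends to $\|A(0)^j\|_{\cB,\tB}$. This is at most $C\kappa_0^j$, because $A(0)^j=Q^j-\Pi$ for $j\ge1$. Hence
\[ u_{n+k}\le C\kappa_1^n\,u_k+C\kappa_0^k\qquad(n\ge1,\ k\ge0). \]
Fix $n$ with $C\kappa_1^n\le\rho^n/2$. The numbers $v_i=\rho^{-in}u_{in}$ satisfy $v_{i+1}\le v_i/2+o(1)$, so they tend to $0$. Thus $u_N<\rho^N$ for some $N$. Then $\|A(t)^N\|_\cB\le\rho^N$ near $0$, and Euclidean division of the exponent by $N$ concludes the proof. \fdem

\noindent{\it Proof of Theorem 2.1.} Use the lemma with some $\rho<\kappa$. For $|z|>\rho$, set
\[ G_z(t)=(z-A(t))^{-1}=\sum_{n\ge0}z^{-n-1}A(t)^n,\qquad F(z,t)=1-\pi\big(G_z(t)1_E\big). \tag{2} \]
Uniformly in $|z|\ge\kappa$, the operator $G_z(t)$ is bounded on $\cB$, and is continuous in $t$ as an element of $\cL(\cB,\tB)$. Since $\Pi G_z\Pi=(1-F)\Pi$, multiplying on either side by $z-A(t)-\Pi$ shows that, wherever $F(z,t)\neq0$,
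\[ R_z(t)f=G_z(t)f+\frac{\pi\big(G_z(t)f\big)}{F(z,t)}\;G_z(t)1_E. \tag{3} \]

As $A(0)1_E=0$, we have $F(z,0)=1-1/z$, whose modulus is at least some $2c>0$ on $\cD_\kappa$. Choose $\cV$ so that $|F(z,t)-F(z,0)|\le c$ for $|z|\ge\kappa$ and $t\in\cV$. Then $|F|\ge c$ on $\cD_\kappa\times\cV$, and (3) gives (i).

Let $\gamma_0$ and $\gamma_1$ be the circles $|z|=\kappa$ and $|z-1|=(1-\kappa)/2$. Both lie in $\cD_\kappa$. By Rouch\'e's theorem, $F(\cdot,t)$ has exactly one zero $\lambda(t)$ inside $\gamma_1$, and it is simple. By (3), the only singularity of $R_z(t)$ in $|z|\ge\kappa$ is therefore a simple pole at $\lambda(t)$, with a residue of rank one. So $\lambda(t)$ is a simple eigenvalue, and this residue is its eigenprojection $\Pi(t)$. In Cauchy's formula for $Q(t)^n$, shrink the contour to $\gamma_0$. We obtain the decomposition in (ii), with
\[ \lambda(t)=\frac1{2i\pi}\oint_{\gamma_1}\!z\,\frac{\partial_zF(z,t)}{F(z,t)}\,dz,\quad
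\Pi(t)=\frac1{2i\pi}\oint_{\gamma_1}\!R_z(t)\,dz,\quad
N_n(t)=\frac1{2i\pi}\oint_{\gamma_0}\!z^nR_z(t)\,dz. \tag{4} \]
The bounds in (ii) now follow from (i), and (iii) follows from (2)-(4). \fdem

\noindent{\bf Link with the characteristic function of $S_n$.} Let $\nu\in\tB'$ be a probability measure, for instance $\pi$. For $t\in\cV$, (CF) gives
\[ \phi_n^\nu(t):=\E_\nu[e^{i\langle t,S_n\rangle}]=\lambda(t)^n\ell_\nu(t)+r_n^\nu(t), \tag{5} \]
where $\ell_\nu(t)=\nu(\Pi(t)1_E)$ and $r_n^\nu(t)=\nu(N_n(t)1_E)=O(\kappa^n)$. Note that $\ell_\nu(0)=1$ and $r_n^\nu(0)=0$.

\section{A multidimensional local limit theorem}

\noindent{\it Condition (CLT): under $\P_\pi$, the law of $S_n/\sqrt n$ converges to $\cN(0,\Gamma)$, and $\Gamma$ is invertible.}

\noindent{\it Condition (S): every $Q(t)$ is bounded on $\cB$, and on each compact subset of $\R^d\setminus\{0\}$ we have $\|Q(t)^n\|_\cB\le Ce^{-cn}$.}

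\noindent{\bf Theorem 3.1.} {\it Assume ($\widetilde K$), (CLT) and (S). Let $f\in\cB$ be nonnegative, and let $h$ be real-valued with $h\mu\in\tB'$. For every continuous $g:\R^d\to\R$ with compact support, we have, uniformly in $a\in\R^d$,}
\[ \sqrt{\det\Gamma}\,(2\pi n)^{d/2}\,\E_\mu[h(X_0)g(S_n-a)f(X_n)]
=e^{-\langle\Gamma^{-1}a,a\rangle/2n}\mu(h)\pi(f)\int g+o(1). \tag{LLT} \]

\noindent{\bf Lemma 3.2.} {\it Under ($\widetilde K$) and (CLT), $\lambda(t/\sqrt n)^n\to e^{-\langle\Gamma t,t\rangle/2}$ locally uniformly, and $|\lambda(u)|\le e^{-c|u|^2}$ near $0$.}

\noindent{\it Proof.} The first assertion follows from L\'evy's theorem and (5) with $\nu=\pi$. Hence there is $c>0$ such that $|\lambda(t/\sqrt n)|^n\le e^{-4c}$ for $1\le|t|\le2$ and large $n$. Given a small $u\ne0$, take $n=\lceil|u|^{-2}\rceil$ and $t=u\sqrt n$. Then $|\lambda(u)|\le e^{-4c/n}\le e^{-c|u|^2}$. \fdem

\noindent{\it Proof of Theorem 3.1.} Splitting $h$, we may suppose $h\ge0$. Let $\mathcal H$ be the algebra of Schwartz functions $g$ whose transform $\hat g(u)=\int e^{-i\langle u,x\rangle}g(x)dx$ has compact support. For $g\in\mathcal H$, the left side of (LLT) equals
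\[ \frac{\sqrt{\det\Gamma}}{(2\pi)^{d/2}}\int e^{-i\langle t,a\rangle/\sqrt n}\,J_n(t)\,dt,\qquad
J_n(t)=\hat g(t/\sqrt n)\,(h\mu)\big(Q(t/\sqrt n)^nf\big). \]
By Theorem 2.1 and Lemma 3.2, $J_n(t)\to\hat g(0)\mu(h)\pi(f)e^{-\langle\Gamma t,t\rangle/2}$. The same results, together with (S), give $\|Q(u)^n\|_\cB\le Ce^{-cn|u|^2}$ on the support of $\hat g$. So $|J_n(t)|\le Ce^{-c|t|^2}$, and $J_n$ converges in $\L^1(dt)$. This proves (LLT) for $g\in\mathcal H$.

Fix $k\in\mathcal H$ with $k>0$ and $\int k=1$; for instance, convolve a nonnegative nonzero element of $\mathcal H$ with a Gaussian and normalize. Let $g$ be as in the theorem, and let $\varepsilon>0$. Convolving $g/k$ with a rescaled copy of $k$ gives a real $v\in\mathcal H$ with $|v-g/k|\le\varepsilon$. The functions $g_\pm=k(v\pm\varepsilon)$ belong to $\mathcal H$, and satisfy $g_-\le g\le g_+$ and $\int(g_+-g_-)=2\varepsilon$. Since the left side of (LLT) is monotone in $g$, the result follows. \fdem

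\section{A one-dimensional uniform Berry-Esseen theorem}

Here $d=1$. Let $\cN$ and $\eta$ be the standard normal distribution function and density, and let $\Delta_n=\sup_x|\P_\mu(S_n\le x\sigma\sqrt n)-\cN(x)|$.

\noindent{\it Condition (CLT'): for some $\sigma>0$, we have $\big|\phi_n^\pi\big(\frac t{\sigma\sqrt n}\big)-e^{-t^2/2}\big|\le C\frac{|t|}{\sqrt n}$ whenever $|t|\le\sqrt n$.}

\noindent{\bf Theorem 4.1.} {\it Assume ($\widetilde K$) and (CLT'). Assume also that (K1) holds on $\tB$ and that $\|Q(t)-Q\|_{\cB,\tB}=O(|t|)$. If $\mu\in\tB'$, then $\Delta_n=O(n^{-1/2})$.}

We recall Esseen's inequality \cite[Chap.~V]{pet}. Let $\Phi_1$ be a distribution function. Let $\Phi_2$ have a bounded integrable derivative, with $\Phi_2(-\infty)=0$ and $\Phi_2(+\infty)=1$. There is an absolute constant $C_0$ such that, for all $T>0$,
\[ \sup|\Phi_1-\Phi_2|\le C_0\int_{-T}^T\Big|\int e^{itx}\,d(\Phi_1-\Phi_2)(x)\Big|\frac{dt}{|t|}+\frac{C_0\sup|\Phi_2'|}T. \tag{6} \]

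\noindent{\it Proof of Theorem 4.1.} Rescale $\xi$ so that $\sigma=1$. Take $\kappa$ larger than the rate in (K1) on $\tB$, so that $R_z(0)$ is bounded on $\tB$ uniformly in $z\in\cD_\kappa$. Then
\[ R_z(u)-R_z(0)=R_z(0)\,(Q(u)-Q)\,R_z(u)=O(|u|)\quad\mbox{in }\cL(\cB,\tB). \]
By (4), $\ell_\nu(u)=1+O(|u|)$ and $r_n^\nu(u)=O(\kappa^n|u|)$. So (5) and Lemma 3.2 give, for $|u|\le\delta$ with $\delta$ small,
\[ |\phi_n^\nu(u)-\lambda(u)^n|\le C|u|e^{-cnu^2}\qquad(\nu=\pi,\mu). \tag{7} \]
Put $\gamma(u)=e^{-u^2/2}$. From (7) and (CLT'),
\[ |\lambda(u)^n-\gamma(u)^n|\le C|u|\qquad(n\ge0,\ |u|\le\delta). \tag{8} \]
This estimate improves itself. With $p=\lfloor n/2\rfloor$ and $q=n-p$, write
\[ \lambda^n-\gamma^n=\lambda^p(\lambda^q-\gamma^q)+\gamma^q(\lambda^p-\gamma^p). \]
By (8) and Lemma 3.2, this is $O(|u|e^{-cnu^2})$. By (7), so is $\phi_n^\mu(u)-\gamma(u)^n$. Inequality (6) with $T=\delta\sqrt n$ now gives $\Delta_n\le C\int e^{-cnu^2}du+C/\sqrt n=O(n^{-1/2})$. \fdem

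\section{Regularity of the eigen-elements of the Fourier kernels}

\noindent{\bf Hypothesis $\cC(m)$} ($m\ge1$). {\it There are spaces
\[ \cB=\cB_0\hookrightarrow\cB_0^+\hookrightarrow\cB_1\hookrightarrow\cB_1^+\hookrightarrow\cdots\hookrightarrow\cB_m\hookrightarrow\cB_m^+=\tB \]
and a neighbourhood $\cV$ of $0$ such that:

\noindent(a) $Q(\cdot)\in\cC^0(\cV,\cB_k,\cB_k^+)$ for $0\le k\le m$;

\noindent(b) $Q(\cdot)\in\cC^j(\cV,\cB_k^+,\cB_{k+j})$ for $j\ge1$ and $k+j\le m$;

\noindent(c) Condition (K) holds on each of these spaces.}

This double-chain form is borrowed from \cite{fp}. In \cite{hp} the hypothesis involves a family of spaces, two index maps $T_0,T_1$ and an index $a$. That version implies the present one: take for $\cB_k$ and $\cB_k^+$ the spaces with indices $(T_1T_0)^ka$ and $T_0(T_1T_0)^ka$. Observe also that $\cC(m)$ implies ($\widetilde K$).

\noindent{\bf Theorem 5.1.} {\it Assume $\cC(m)$. For every $\kappa<1$ close enough to $1$, the ball $\cV$ of Theorem 2.1 can be chosen so that:

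\noindent(i) $R_z(\cdot)\in\cC^m(\cV,\cB,\tB)$ for $z\in\cD_\kappa$, with derivatives bounded uniformly on $\cD_\kappa\times\cV$;

\noindent(ii) $\lambda\in\cC^m(\cV,\C)$ and $\Pi(\cdot)\in\cC^m(\cV,\cB,\tB)$;

\noindent(iii) $N_n\in\cC^m(\cV,\cB,\tB)$, and $\|\partial^\alpha N_n(t)\|_{\cB,\tB}\le C\kappa^n$ for $|\alpha|\le m$.}

\noindent{\bf Lemma 5.2.} {\it Under $\cC(m)$, there are $\rho<1$ and a ball $\cV$ centered at $0$ such that, for all $n\ge1$,}
\[ A(\cdot)^n\in\cC^m(\cV,\cB,\tB)\qquad\mbox{\it and}\qquad\|\partial^\alpha(A(t)^n)\|_{\cB,\tB}\le Cn^{|\alpha|}\rho^n\quad(|\alpha|\le m). \]

\noindent{\it Proof.} Choose $\rho$ and $\cV$ so that Lemma 2.2 holds on every space of the chain, and so that (a) and (b) hold near the closure of $\cV$. As $\Pi$ is constant, $A(\cdot)$ also satisfies (a) and (b). Its derivatives commute with the embeddings, since $A(t)$ does. If $|\beta|=j$ and $k+j\le m$, then $\partial^\beta A(t)$ is bounded, uniformly in $t$, from $\cB_k$ to $\cB_{k+j}$ and from $\cB_k^+$ to $\cB_{k+j}^+$. It is continuous in $t$ from $\cB_k$ to $\cB_{k+j}^+$.

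Call \emph{word of order $l$} a product $W(t)=A_n(t)\cdots A_1(t)$, where $A_i=\partial^{\beta_i}A$ and $\sum|\beta_i|=l\le m$. We have
\[ W(t)-W(s)=\sum_{i=1}^n\big[A_n\cdots A_{i+1}\big](s)\ \big(A_i(t)-A_i(s)\big)\ \big[A_{i-1}\cdots A_1\big](t). \tag{9} \]
In the $i$-th term, let $p$ be the order of the right block, and let $j=|\beta_i|$.

{\it Continuity.} Read this term along $\cB_0\to\cB_p\to\cB_{p+j}^+\to\cB_l^+$. The outer blocks are bounded, and the middle factor tends to $0$ as $t\to s$. So every word of order $l$ is in $\cC^0(\cV,\cB_0,\cB_l^+)$.

{\it Differentiability.} Let $l<m$ and $t=s+he_r$, where $e_r$ is a coordinate vector. Divide by $h$, and read the term along $\cB_0\to\cB_p^+\to\cB_{p+j+1}\to\cB_{l+1}$. As $h\to0$, the right block converges, by the continuity just proved. The difference quotient converges to $\partial_rA_i(s)$ by (b), and the left block is fixed. So $\partial_rW$ exists in $\cL(\cB,\tB)$, and it is a sum of $n$ words of order $l+1$.

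{\it Size.} A word of order $l$ has at most $l$ differentiated factors. The other factors form at most $l+1$ powers of $A(t)$, of total exponent at least $n-l$, each acting on one of the $\cB_k$. By Lemma 2.2, $\|W(t)\|_{\cB_0,\cB_l}\le C\rho^n$.

Starting from the word $A(t)^n$, we see that $\partial^\alpha(A(t)^n)$ is a sum of $n^{|\alpha|}$ words of order $|\alpha|$. The lemma follows. \fdem

\noindent{\it Proof of Theorem 5.1.} Take $\kappa\in(\rho,1)$. By Lemma 5.2, the series (2) and its $z$-derivative can be differentiated $m$ times in $t$, term by term. Thus
\[ G_z(t)\in\cL(\cB,\tB),\qquad G_z(t)1_E\in\tB,\qquad\pi\circ G_z(t)\in\cB',\qquad F(z,t),\qquad\partial_zF(z,t) \]
are $\cC^m$ functions of $t$. Their derivatives are jointly continuous in $(z,t)$ and uniformly bounded for $|z|\ge\kappa$. The last term of (3) is a linear form times a vector, divided by a scalar of modulus at least $c$. This proves (i). Differentiating under the integrals in (4) proves (ii) and (iii). \fdem

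\section{A one-dimensional first-order Edgeworth expansion}

\noindent{\bf Theorem 6.1.} {\it Let $d=1$. Assume $\cC(3)$, (S), $\pi(|\xi|^3)<\infty$ and $\mu\in\tB'$. Then the limits
\[ b_\mu=\lim\E_\mu[S_n],\qquad\sigma^2=\lim\tfrac1n\E_\mu[S_n^2]=\lim\tfrac1n\E_\pi[S_n^2],\qquad m_3=\lim\tfrac1n\E_\pi[S_n^3] \]
exist. If $\sigma>0$, then, uniformly in $x\in\R$,}
\[ \P_\mu\Big(\frac{S_n}{\sigma\sqrt n}\le x\Big)=\cN(x)+\Big(\frac{m_3}{6\sigma^3}(1-x^2)-\frac{b_\mu}\sigma\Big)\frac{\eta(x)}{\sqrt n}+o\Big(\frac1{\sqrt n}\Big). \tag{E} \]

The next two lemmas hold in any dimension, and will serve again in Section 7.

\noindent{\bf Lemma 6.2.} {\it Assume $\cC(3)$, and let $\nu\in\tB'$ be a probability measure. Then $\nabla\lambda(0)=0$, and
\[ \E_\nu[S_n]\to-i\nabla\ell_\nu(0),\qquad\tfrac1n\E_\nu[S_nS_n^{\sf T}]\to\Gamma:=-\mathrm{Hess}\,\lambda(0). \]
If $d=1$ and $\pi(|\xi|^3)<\infty$, then also $\frac1n\E_\pi[S_n^3]\to i\lambda'''(0)$.}

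\noindent{\it Proof.} By (5) and Theorem 5.1, $\phi_n^\nu$ is $\cC^3$ near $0$, so $S_n$ has a second moment under $\P_\nu$. Differentiating (5) at $0$ gives
\[ i\E_\nu[S_n]=n\nabla\lambda(0)+\nabla\ell_\nu(0)+O(\kappa^n). \]
For $\nu=\pi$ the left side vanishes, whence $\nabla\lambda(0)=\nabla\ell_\pi(0)=0$. The first limit follows. The next two derivatives then give
\[ -\E_\nu[S_nS_n^{\sf T}]=n\,\mathrm{Hess}\,\lambda(0)+O(1),\qquad-i\E_\pi[S_n^3]=n\lambda'''(0)+O(1). \]
\fdem

When $\Gamma$ is invertible, replacing $\xi$ by $\Gamma^{-1/2}\xi$ preserves the hypotheses and reduces us to $\Gamma=I$. In that case we set $\Xi_n(t)=\phi_n^\mu(t/\sqrt n)-e^{-|t|^2/2}$.

\noindent{\bf Lemma 6.3.} {\it Assume $\cC(m)$ with $m\ge3$, $\mu\in\tB'$ and $\Gamma=I$. For some $\delta>0$,}
\[ |\partial^\alpha\Xi_n(t)|\le Cn^{-1/2}e^{-c|t|^2}\qquad(|\alpha|\le m,\ |t|\le\delta\sqrt n). \]

\noindent{\it Proof.} Near $0$, the functions $\psi(u)=\log\lambda(u)+|u|^2/2$ and $\chi=\log\ell_\mu$ are $\cC^m$. By (5),
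\[ \Xi_n(t)=e^{-|t|^2/2}\big(e^{w_n(t)}-1\big)+r_n^\mu\Big(\frac t{\sqrt n}\Big),\qquad w_n(t)=n\psi\Big(\frac t{\sqrt n}\Big)+\chi\Big(\frac t{\sqrt n}\Big). \tag{10} \]
The term $r_n^\mu$ and its derivatives are $O(\kappa^n)$, which suffices since $|t|^2\le\delta^2n$.

We have $\chi(0)=0$, and Lemma 6.2 gives $|\partial^\alpha\psi(u)|\le C|u|^{\max(3-|\alpha|,0)}$. Hence, for small $\delta$,
\[ |w_n(t)|\le1+|t|^2/4,\qquad|\partial^\alpha w_n(t)|\le Cn^{-1/2}(1+|t|)^3\quad(|\alpha|\le m). \]
Now $|e^{w_n}-1|\le|w_n|e^{|w_n|}$, and each derivative of $e^{w_n}$ is $e^{w_n}$ times a polynomial without constant term in the derivatives of $w_n$. So the first term of (10) and its derivatives are $O\big(n^{-1/2}(1+|t|)^{4m}e^{-|t|^2/4}\big)$. \fdem

\noindent{\it Proof of Theorem 6.1.} The limits exist by Lemma 6.2, and we may suppose $\sigma=1$. That lemma gives $\psi(u)=m_3(iu)^3/6+o(u^3)$ and $\chi(u)=ib_\mu u+o(u)$. So, by (10),
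\[ \sqrt n\,\Xi_n(t)\to P(t)e^{-t^2/2},\qquad P(t)=ib_\mu t+m_3(it)^3/6. \]
Fix $T>\delta$. For $|t|\le T\sqrt n$ we have
\[ \sqrt n\,|\Xi_n(t)|\le C_T\,|t|\,e^{-c_Tt^2}. \]
Indeed, for $|t|\le\delta\sqrt n$ this follows from $\Xi_n(0)=0$ and Lemma 6.3 with $\alpha=0,1$. On the remaining range it follows from (CF) and (S).

Let $\Phi_{1,n}$ be the left side of (E), and $\Phi_{2,n}$ the right side without its remainder. The Fourier-Stieltjes transform of $\Phi_{2,n}$ is $e^{-t^2/2}(1+P(t)/\sqrt n)$. By (6),
\[ \sqrt n\,\sup|\Phi_{1,n}-\Phi_{2,n}|\le C_0\int_{|t|\le T\sqrt n}\big|\sqrt n\,\Xi_n(t)-P(t)e^{-t^2/2}\big|\frac{dt}{|t|}+\frac CT, \]
where $C$ does not depend on $T$. The integral tends to $0$ by dominated convergence, and $T$ is arbitrary. \fdem

\section{A multidimensional Berry-Esseen theorem}

The Prohorov distance $\mathcal P(P,P')$ is the infimum of the $\varepsilon>0$ such that $P(B)\le P'(B^\varepsilon)+\varepsilon$ for all Borel sets $B$, where $B^\varepsilon$ is the $\varepsilon$-neighbourhood of $B$. Put $s=\lfloor d/2\rfloor+1$, and let $P_n$ be the law of $S_n/\sqrt n$ under $\P_\mu$.

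\noindent{\bf Theorem 7.1.} {\it Assume $\cC(m)$ with $m=\max(3,s)$, and $\mu\in\tB'$. Then $\frac1n\E_\mu[S_nS_n^{\sf T}]$ and $\frac1n\E_\pi[S_nS_n^{\sf T}]$ have a common limit $\Gamma$. If $\Gamma$ is invertible, then $\mathcal P(P_n,\cN(0,\Gamma))=O(n^{-1/2})$. In particular $P_n$ converges weakly to $\cN(0,\Gamma)$.}

We use the smoothing inequality of Yurinskii \cite{yur}, in the form applied in \cite{pen,hp}. There is $C_d$ such that, for all $T>0$ and every probability measure $P$ on $\R^d$ with moments of order $s$ and characteristic function $\varphi$,
\[ \mathcal P(P,\cN(0,I))\le\frac{C_d}T+C_d\Big(\sum_{|\alpha|\le s}\int_{|t|<T}\big|\partial^\alpha\big(\varphi(t)-e^{-|t|^2/2}\big)\big|^2dt\Big)^{1/2}. \tag{11} \]

For odd $s$, smoothness of $\varphi$ does not imply the moment condition. However, (11) holds as soon as $\varphi$ is $\cC^s$ near the closed ball of radius $T$. To see this, take $k$ as in Section 3 and apply (11) to the probability measure proportional to $k(\varepsilon x)P(dx)$. This measure has all moments, and it tends to $P$ as $\varepsilon\to0$. Its characteristic function is
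\[ \int\hat k(v)\varphi(t+\varepsilon v)\,dv\Big/\int\hat k(v)\varphi(\varepsilon v)\,dv, \]
which tends to $\varphi$ in $\cC^s$ on the ball, because $\hat k$ has compact support.

\noindent{\it Proof of Theorem 7.1.} The first assertion is in Lemma 6.2. An invertible linear map changes $\mathcal P$ by a bounded factor, so we may suppose $\Gamma=I$. Apply (11) to $P_n$ with $T=\delta\sqrt n/2$. By Lemma 6.3, both terms are $O(n^{-1/2})$. \fdem

\section{Application to the strongly ergodic Markov chains on $\L^2(\pi)$}

Write $\L^p=\L^p(\pi)$. Suppose that (K1) holds on $\L^2$ and that $|\xi|\in\L^2$. The stationary central limit theorem then holds \cite{gor}, with covariance $\Gamma=\lim\frac1n\E_\pi[S_nS_n^{\sf T}]$. We assume that $\Gamma$ is invertible.

We call $\xi$ \emph{lattice} if there are $a\in\R^d$, a proper closed subgroup $H$ of $\R^d$, a bounded measurable $\theta:E\to\R^d$ and an absorbing set $E_1$ of full $\pi$-measure such that
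\[ \xi(y)+\theta(y)-\theta(x)\in a+H\qquad\mbox{for all $x\in E_1$ and $Q(x,\cdot)$-almost all $y$.} \]

\noindent{\bf Corollary 8.1} (\cite{hp}, Corollaries 5.5, 6.3, 8.2, 9.2). {\it

\noindent(a) If $\xi$ is nonlattice and $\mu=\pi$, then (LLT) holds for real $h\in\L^r$ and $f\in\L^p$ with $1/r+1/p<1$.

\noindent(b) If $d=1$, and if $\xi$ and $d\mu/d\pi$ are in $\L^3$, then $\Delta_n=O(n^{-1/2})$.

\noindent Let $m=\max(3,\lfloor d/2\rfloor+1)$, and suppose next that $|\xi|\in\L^q$ and $d\mu/d\pi\in\L^r$, with $m/q+1/r<1$.

\noindent(c) If $d=1$ and $\xi$ is nonlattice, then (E) holds.

\noindent(d) We have $\mathcal P(P_n,\cN(0,\Gamma))=O(n^{-1/2})$.}

\noindent{\it Proof. Conditions ($\widetilde K$) and $\cC(m)$.} We may take all exponents finite. By the Riesz-Thorin theorem, (K1) holds on $\L^p$ for $1<p<\infty$. Since $|Q(t)^nf|\le Q^n|f|$, so does (K3), for all $t$ and with $\tB=\L^1$. By H\"older's inequality and dominated convergence, $Q(\cdot)\in\cC^j(\R^d,\L^p,\L^{p'})$ when $|\xi|\in\L^q$ and $1/p'-1/p>j/q$. So ($\widetilde K$) holds on $(\L^p,\L^{p'})$ for $1\le p'<p$. If $1/p+m/q<1/p'<1$, then $\cC(m)$ holds too: for the appropriate $\varepsilon>0$, give $\cB_k$ the inverse exponent $1/p+k/q+2k\varepsilon$, and add $\varepsilon$ to it for $\cB_k^+$. With $p'=r/(r-1)$, this proves (d), and it proves (a) and (c) once (S) is known.

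{\it Condition (S).} Suppose that $Q(t)$ has spectral radius $1$ on $\L^2$ for some $t\ne0$. Then there are $|z|=1$ and unit vectors $f_k$ with $Q(t)f_k-zf_k\to0$. Expanding the square shows that
\[ e^{i\langle t,\xi(X_1)\rangle}f_k(X_1)-zf_k(X_0)\to0\quad\mbox{in }\L^2(\P_\pi). \tag{12} \]
By (K1), $\|g-\pi(g)\|_2\le C\|g-Qg\|_2\le C\|g(X_1)-g(X_0)\|_2$. With $g=|f_k|$, this gives $|f_k|\to1$ in $\L^2$, so we may assume $|f_k|=1$ in (12). With $g=f_k\overline{f_l}$, it gives $\|f_k-\pi(f_k\overline{f_l})f_l\|_2\to0$ as $k,l\to\infty$. Hence $(f_k)$ is totally bounded, and has a limit point $e^{i\omega}$ with $0\le\omega<2\pi$. By (12), for $x$ in a set $E_0$ of full measure,
\[ \langle t,\xi(y)\rangle+\omega(y)-\omega(x)\in\arg z+2\pi\mathbb Z\qquad Q(x,dy)\mbox{-a.s.} \]
Thus $\xi$ is lattice, with $\theta=\omega t/|t|^2$, $H=\{y:\langle t,y\rangle\in2\pi\mathbb Z\}$ and $E_1=\{x:Q^n(x,E_0)=1$ for all $n\ge0\}$.

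If $\xi$ is nonlattice, we therefore have $\|Q(t_0)^n\|_{\L^2}\to0$ for each $t_0\ne0$. By (K3),
\[ \|Q(t)^{2n}\|_{\L^2}\le C\kappa_0^n+C\|Q(t)^n\|_{\L^2,\L^1}. \]
The last term is continuous in $t$, by (1). So, for a large fixed $n$, the right side is below $1/2$ near $t_0$. Compactness gives (S) on $\L^2$, and interpolation gives it on $\L^p$.

{\it Assertion (b).} Take $\cB=\L^3$ and $\tB=\L^{3/2}$, so that $\|Q(t)-Q\|_{\cB,\tB}=O(|t|)$. In the proof of Theorem 4.1, (CLT') served only to obtain (CLT) and (8). We derive (8) directly. The equation $F(\lambda(t),t)=0$ reads
\[ \lambda(t)=1+\sum_{n\ge1}a_n(t)\lambda(t)^{-n},\qquad a_n(t)=\pi(A(t)^n1_E). \tag{13} \]
With $e_t=e^{it\xi}-1$, we have $a_1(t)=\pi(e_t)=-t^2\pi(\xi^2)/2+O(|t|^3)$, and $a_n(t)=\pi(e_t\,A(t)^{n-2}Qe_t)$ for $n\ge2$. Moreover $\|e_t\|_3=O(|t|)$ and $\|e_t-it\xi\|_{3/2}=O(t^2)$. By (1) and Lemma 2.2 on both spaces, $\|A(t)^n-A(0)^n\|_{\cB,\tB}=O(n\rho^n|t|)$ for some $\rho<1$. H\"older's inequality then yields
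\[ a_n(t)=-t^2\pi(\xi\,Q^{n-1}\xi)+O(n\rho^n|t|^3)\qquad(n\ge2). \]
Now (13) gives first $\lambda(t)=1+O(t^2)$, and then $\lambda(t)=1-\sigma^2t^2/2+O(|t|^3)$, where $\sigma^2=\pi(\xi^2)+2\sum_{k\ge1}\pi(\xi Q^k\xi)=\Gamma$. For $\sigma=1$, the left side of (8) is thus at most $Cn|u|^3e^{-cnu^2}\le C|u|$. \fdem

\end{document}
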